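\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\wP}{\widetilde{P}}

\begin{document}

\title{Parabolic representations of satellite knots and lifting from characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Kim, Kim and Yoon conjectured that the group of every non-trivial knot has a non-abelian parabolic representation in $\SL(2,\C)$. We prove this for all knots with non-trivial Alexander polynomial and for all cable knots. We also reduce the conjecture to satellites with a hyperbolic companion and an unknotted pattern of winding number zero.

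For these satellites, we construct parabolic representations by gluing a dihedral representation of the pattern to a representation of a Dehn surgery on the companion in characteristic two, and lifting the result to characteristic zero. The construction needs a condition on the surgery and on an Alexander polynomial modulo two, so the conjecture is not settled in general.
\end{abstract}

\section{Introduction}\label{sec1}

Let $K$ be a knot in $\mathbb{S}^3$, with exterior $E(K)$ and group $G(K)$. A representation $\rho:G(K)\rightarrow\SL(2,\C)$ is called {\it parabolic} when its image is non-abelian and the meridians have trace $2$. These representations were introduced by Riley \cite{Ri}. They are the non-trivial colorings of a diagram of $K$ by the parabolic quandle of \cite{IK}, so we call $K$ {\it colorable} when it has one.

A hyperbolic knot is colorable by its holonomy representation. For a small hyperbolic knot, every component of the character variety containing an irreducible character contains a parabolic one \cite[Proposition 2.4]{BBRW}. Complete lists of parabolic representations are known up to twelve crossings \cite{CKKY2}. Cho, Kim, Kim and Yoon proposed the following as the first part of Conjecture 1 of \cite{CKKY1}.

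\medskip
\noindent{\bf Conjecture.} {\it Every non-trivial knot is colorable.}
\medskip

Kronheimer and Mrowka \cite{KM} proved that every non-trivial knot group has an irreducible representation in ${\rm SU}(2)$. This does not imply the conjecture, because a curve of characters can go to infinity as the trace of the meridian tends to $2$. The problem lies with satellite knots, for which representations of two pieces must be matched along a torus. We do not prove the whole conjecture. Our first theorem proves it for a large class of knots and isolates the remaining case.

\begin{thm}\label{main1}
\begin{enumerate}
\item Every knot with non-trivial Alexander polynomial is colorable.
\item Every non-trivial cable knot is colorable. In particular, a knot is non-trivial if and only if its $(2,1)$-cable is colorable.
\item If the conjecture fails, then it fails for a satellite whose companion is hyperbolic and whose pattern is unknotted with winding number zero.
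\end{enumerate}
\end{thm}

The proof is in Lemma \ref{cable} and Theorem \ref{reduction}. The basic examples of the knots in (3) are the untwisted Whitehead doubles of hyperbolic knots. For a knot as in (3), a parabolic representation must be non-abelian on both sides of the torus. Hence we need a common point of two eigenvalue curves in $(\C^*)^2$, and such curves might meet only at infinity. For splices, Zentner \cite{Ze} overcame the analogous difficulty by working in ${\rm SU}(2)$, but this group has no parabolic elements.

We work in characteristic two instead. There a parabolic matrix is an involution, so dihedral representations are parabolic, and they give an explicit curve of representations of the pattern. To state the result, regard the pattern as a link $P=P_0\cup P_1$, where $P_0$ lies in the solid torus complementary to $P_1$. In the case (3), both components are unknotted and their linking number is zero. The double cover of $\mathbb{S}^3$ branched along $P_0$ is $\mathbb{S}^3$, and $P_1$ lifts to an oriented link $\wP=\wP_1\cup\wP_2$. We put
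\begin{equation}\label{invariants}
\ell={\rm lk}(\wP_1,\wP_2),\qquad
\delta(t)=\Delta_{\wP}(t,t^{-1})\bmod 2\ \in\ \F_2[t^{\pm1}],
\end{equation}
where $\Delta_{\wP}$ is the two-variable Alexander polynomial. The integer $\ell$ is even, and $\delta\neq0$ whenever $\ell\equiv2\pmod 4$ (see Lemma \ref{nonzero}). Roots of $\delta$ are always taken in $\overline{\F}_2^{\,*}$.

\begin{thm}\label{main2}
Let $J$ be a non-trivial knot, and let $P$ be an unknotted pattern of winding number zero with $\ell\neq0$ and $\delta\neq0$.
\begin{enumerate}
\item Suppose the $1/(2\ell)$-surgery on $J$ contains no essential surface, and every root of $\delta$ satisfies $t^{\ell}=1$. Then the satellite $P(J)$ is colorable.
\item For each $n\geq0$ there is a set $\mathcal{E}\subset\Z$, depending only on $J$ and $n$ and having $O(\log N)$ elements in $[-N,N]$, with the following property. If $\ell\notin\mathcal{E}$ and $\delta$ has at most $n$ distinct roots, then $P(J)$ is colorable.
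\end{enumerate}
\end{thm}

The two parts are proved in Theorems \ref{nonhaken} and \ref{generic}. Note that (2) puts no restriction on the companion, and that neither part uses information on essential surfaces in the exterior of the pattern. As an application, the doubles of any two-bridge knot, with any number of full twists in the clasp, are colorable (Corollary \ref{doubles}).

Several ingredients are known. The abelian extensions in Lemma \ref{moves}(1),(2) are standard; see \cite{SW} for the first. The twisting in Lemma \ref{moves}(3) is used for the Whitehead double of the trefoil in \cite{LLS}. Lemma \ref{dimension} is an integral version of Thurston's dimension estimate \cite{Th}, proved with Lin's description of representations as fixed points of a braid \cite{Lin}. Lifting by a dimension count is a familiar device in the deformation theory of Galois representations. Character varieties of knots in positive characteristic, including reductions of dihedral characters, were studied by Paoluzzi and Porti \cite{PP}.

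The rest of the article is organized as follows. Section \ref{sec2} describes how colorability passes to satellites and proves Theorem \ref{main1}. Section \ref{sec3} develops the lifting and proves Theorem \ref{main2}. Section \ref{sec4} treats the doubles and the satellites of the figure-eight knot $4_1$.

\section{Satellite knots}\label{sec2}

In this section we use $\PSL(2,\C)$. This makes no difference to colorability. Indeed, a representation of $G(K)$ in $\PSL(2,\C)$ with parabolic meridians lifts to $\SL(2,\C)$ by taking the lift of trace $2$ of each Wirtinger generator.

\subsection{Cables}

We regard a non-trivial torus knot as a cable of the unknot.

\begin{lem}\label{cable}
Let $J$ be a non-trivial knot which is the $(p,q)$-cable of a knot $J_0$, where $p\geq2$. Let $\mu,\lambda$ be the meridian and the longitude of $J$. For every $h\in\PSL(2,\C)$, there is a representation $\rho:G(J)\rightarrow\PSL(2,\C)$ with
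$$\rho(\mu)=h,\qquad \rho(\mu^{pq}\lambda)=1.$$
Furthermore, $J$ is colorable.
\end{lem}

\begin{proof}
We may assume $h\neq1$. The curve $\mu^{pq}\lambda$ is a regular fiber of the cable space, whose base is an annulus with a cone point of order $p$. Killing the fiber gives
$$G(J)/\langle\!\langle\mu^{pq}\lambda\rangle\!\rangle=H*\Z/p,$$
where $H$ is the fundamental group of the $q/p$-surgery on $J_0$ (see \cite{Go}). Since $\mu$ meets the fiber once, its image is conjugate to $gx$, where $x$ generates $\Z/p$ and $g$ is the core of the surgery solid torus. Note that $g$ normally generates $H$.

The group $H$ has a non-trivial representation in $\PSL(2,\C)$. If $|q|\geq2$, we use its abelianization $\Z/q$. If $|q|=1$, then $J_0$ is non-trivial, and we use the theorem of \cite{KM}: {\it the group of the $r$-surgery on a non-trivial knot, $|r|\leq2$, has a representation in ${\rm SU}(2)$ with non-cyclic image.} In both cases $g$ has non-trivial image. After a conjugation we can therefore put
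$$g\mapsto\begin{pmatrix}a&1\\-1&0\end{pmatrix},\qquad
x\mapsto\begin{pmatrix}\zeta&u\\0&\zeta^{-1}\end{pmatrix},\qquad \zeta=e^{\pi i/p},$$
with $u$ arbitrary. The image of $gx$ has trace $a\zeta-u$ and lower left entry $-\zeta\neq0$. So it is conjugate to $h$ for a suitable $u$.

When $h$ is parabolic, the image is not abelian. Otherwise it would be generated by $h$, whereas it contains an element of order $p$.
\end{proof}

\subsection{Reduction of the conjecture}

Let $P=P_0\cup P_1$ be an oriented link with $P_1$ unknotted. Let $m_i,l_i$ be the standard meridian and longitude of $P_i$, and let $\mu,\lambda$ be those of a non-trivial knot $J$. The satellite $K=P(J)$ has exterior $E(P)\cup E(J)$, glued by
\begin{equation}\label{gluing}
m_1=\lambda,\qquad l_1=\mu,
\end{equation}
and its meridian is $m_0$. The {\it winding number} is $w={\rm lk}(P_0,P_1)$. The pattern is called {\it unknotted} when $P_0$ is the unknot.

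\begin{lem}\label{moves}
The knot $K=P(J)$ is colorable in each of the following cases.
\begin{enumerate}
\item $P_0$ is colorable.
\item $J$ is colorable and $w\neq0$.
\item $J$ is a $(p,q)$-cable, and the knot $K'\subset\mathbb{S}^3$ obtained from $P_0$ by the $1/(pq)$-surgery on $P_1$ is colorable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $G(J)$ by its abelianization gives a meridian-preserving epimorphism $G(K)\rightarrow G(P_0)$.

(2) Normalize a parabolic representation of $G(J)$ so that $\mu$ and $\lambda$ are the translations by $1$ and $\tau$. The group $H_1(E(P))$ is free on $m_0,m_1$, and $l_1=w\,m_0$ in it. We extend the representation by sending $m_0$ and $m_1$ to the translations by $1/w$ and $\tau$.

(3) A parabolic representation of $G(K')$ gives a representation $\rho$ of $G(P)$ killing $m_1l_1^{pq}$. We extend it to $G(J)$ by Lemma \ref{cable} with $h=\rho(l_1)$.
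\end{proof}

The epimorphism in (1) kills $\lambda$, so it is not injective. A knot group maps onto only finitely many knot groups \cite{AL}, and knot groups are Hopfian. Therefore the passage from $K$ to $P_0$ can be repeated only finitely many times.

\begin{thm}\label{reduction}
A knot which is not colorable has trivial Alexander polynomial. If some non-trivial knot is not colorable, then there is such a knot $P(J)$ with $J$ hyperbolic, $P_0$ unknotted and $w=0$.
\end{thm}

\begin{proof}
Let $K$ be non-trivial and not colorable. Then $K$ is neither hyperbolic nor a cable, so $K=P(J)$ with a companion $J$ which is a hyperbolic knot or a torus knot. Since $J$ is colorable, Lemma \ref{moves} shows that $w=0$ and that $P_0$ is not colorable. The formula $\Delta_K(t)\doteq\Delta_{P_0}(t)\Delta_J(t^w)$ gives $\Delta_K\doteq\Delta_{P_0}$. Repeating this, we arrive at the unknot. Hence $\Delta_K\doteq1$.

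For the second statement we use the simplicial volume \cite{Th,So}. It is additive along incompressible tori and subadditive along arbitrary tori. It does not increase under Dehn filling, and it strictly decreases when a hyperbolic manifold is filled. Its values on knot exteriors are well-ordered.

Take a counterexample $K$ with the least simplicial volume. Whenever a companion torus has knotted $P_0$, replace $K$ by $P_0$, which is again such a counterexample. We may thus assume that $P_0$ is unknotted for every companion torus. If $K$ has a hyperbolic companion, then $w=0$ by Lemma \ref{moves}(2), and we are done.

Otherwise, among the JSJ tori whose companion $J$ is a cable, choose an outermost one. The JSJ piece just outside this torus is a cable space, a composing space or hyperbolic. It is not a cable space, by the choice of the torus and because $K$ is not a cable. It is not a composing space, since another summand would then survive in $P_0$ and make it knotted. So the piece is hyperbolic, and the knot $K'$ of Lemma \ref{moves}(3) has smaller simplicial volume than $K$.

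Every disk spanning $P_1$ meets $P_0$ at least twice, because the torus is essential and $P_0$ is unknotted. In this situation, giving $r$ full twists along $P_1$ to the unknot $P_0$ produces a non-trivial knot if $|r|\geq2$ \cite{KMS}. As $|pq|\geq2$, the knot $K'$ is non-trivial. It is not colorable by Lemma \ref{moves}(3), which contradicts the choice of $K$.
\end{proof}

\section{Lifting from characteristic two}\label{sec3}

Put $\F=\overline{\F}_2$, and let $\OO$ be its ring of Witt vectors. This is a complete discrete valuation ring of characteristic zero with $\OO/2\OO=\F$. We fix an abstract isomorphism of $\C$ with an algebraic closure of the fraction field of $\OO$. The integral closure $\Ob\subset\C$ of $\OO$ is then a local ring with residue field $\F$. For a scheme $X$ of finite type over $\OO$, we write $X_{\F}$ for its special fiber.

\subsection{Expected dimension}

\begin{defi}
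We say $X$ has \textbf{expected dimension} $r$ at $y\in X(\F)$ when, near $y$, it is the zero scheme of $N-r$ functions on a smooth $\OO$-scheme of relative dimension $N$, for some $N$.
\end{defi}

\begin{lem}\label{lift}
If $X$ has expected dimension $r\geq0$ at $y$ and $\dim_yX_{\F}\leq r$, then $y$ is the reduction of a point of $X(\Ob)$.
\end{lem}

\begin{proof}
Let $R$ be the completed local ring at $y$. By Krull's theorem, $\dim R\geq r+1$. Choose $f_1,\ldots,f_r$ in the maximal ideal so that $R/(2,f_1,\ldots,f_r)$ has finite length. Then $R'=R/(f_1,\ldots,f_r)$ is a finite $\OO$-module and $\dim R'\geq1$. Hence $R'[1/2]\neq0$, and there is an $\OO$-homomorphism $R'\rightarrow\C$. Its image lies in $\Ob$ by finiteness, and its reduction is $y$ because $R'$ is local.
\end{proof}

\begin{lem}\label{dimension}
Let $G$ be the group of a link with $c$ components. Let $\rho:G\rightarrow\SL(2,\F)$ be an irreducible representation sending no meridian to a scalar matrix. Then the $\OO$-scheme ${\rm Hom}(G,\SL_2)$ has expected dimension $c+3$ at $\rho$.
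\end{lem}

\begin{proof}
Write the link as the closure of an $n$-braid $\beta$, so that
$$G=\langle x_1,\ldots,x_n\mid x_i=\beta(x_i)\rangle.$$
Let $V$ be the scheme of $n$-tuples $(X_1,\ldots,X_n)$ in the non-scalar locus of $\SL_2$ such that strands of the same component have the same trace. In every characteristic, the annihilator of $\mathfrak{sl}_2\subset\mathfrak{gl}_2$ under the trace form consists of the scalars. So the trace is a smooth function on the non-scalar locus. Hence the traces define a smooth morphism $V\rightarrow\mathbb{A}^c$ of relative dimension $2n$.

The braid acts on $V$, and near $\rho$ our scheme is its fixed scheme. The action preserves the morphism
$$\pi:V\rightarrow\mathbb{A}^c\times\SL_2$$
given by the traces and the product $X_1\cdots X_n$.

We claim that $\pi$ is smooth at $\rho$. Put $Q_i=X_1\cdots X_i$ and $Q_0=1$. Conjugating $X_i$ infinitesimally by $Z\in\mathfrak{gl}_2(\F)$ keeps the traces, and it moves the product in the direction
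$$Q_{i-1}(Z-X_iZX_i^{-1})Q_{i-1}^{-1}\in\mathfrak{sl}_2(\F).$$
Suppose $Y\in\mathfrak{gl}_2(\F)$ annihilates all these elements. Then $Q_{i-1}^{-1}YQ_{i-1}$ commutes with $X_i$ for every $i$. By induction $Y$ commutes with every $X_i$, so it is a scalar. These elements therefore span $\mathfrak{sl}_2(\F)$, which proves the claim.

The relative dimension of $\pi$ is $2n-3$. So the diagonal in the fiber product of $\pi$ with itself is locally defined by $2n-3$ equations. Pulling them back by $v\mapsto(v,\beta(v))$, we obtain equations of the fixed scheme. Its expected dimension is $(c+2n)-(2n-3)=c+3$.
\end{proof}

\subsection{Dihedral representations of the pattern}

From now on, $P$ is an unknotted pattern with $w=0$, and $\ell$, $\delta$ are as in (\ref{invariants}). The group $G(\wP)$ is a subgroup of index two in $G(P)/\langle\!\langle m_0^2\rangle\!\rangle$. Conjugation by $m_0$ exchanges the classes $\widetilde m_1,\widetilde m_2\in H_1(E(\wP))$ of the two meridians.

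We regard $m_1,l_1$ as peripheral elements of $\wP_1$. The homology class of $l_1$ is $f\widetilde m_1+\ell\,\widetilde m_2$ for some $f$. Projecting to $H_1(E(P_1))$ gives $f+\ell=0$, so
\begin{equation}\label{longitude}
[m_1]=\widetilde m_1,\qquad [l_1]=\ell(\widetilde m_2-\widetilde m_1).
\end{equation}

We use two facts about a two-component link $\Lambda=\Lambda_1\cup\Lambda_2$ \cite{To}. The first is the formula
\begin{equation}\label{torres}
\Delta_\Lambda(x,1)\doteq\frac{x^{{\rm lk}(\Lambda_1,\Lambda_2)}-1}{x-1}\,\Delta_{\Lambda_1}(x).
\end{equation}
The second is that the first elementary ideal of $G(\Lambda)$ is $(x-1,y-1)\Delta_\Lambda$. By Fox calculus, it follows that
\begin{equation}\label{fox}
H^1(G(\Lambda);k_\psi)=0\iff\Delta_\Lambda(\psi)\neq0\text{ in }k
\end{equation}
for any field $k$ and any non-trivial character $\psi:G(\Lambda)\rightarrow k^*$.

\begin{lem}\label{nonzero}
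The integer $\ell$ is even. If $\ell\equiv2\pmod4$, then $\delta\neq0$.
\end{lem}

\begin{proof}
Put $k=\F_2(t)$, and define $\psi$ on $G(P)$ by $\psi(m_0)=1$ and $\psi(m_1)=t$. Since $w=0$, (\ref{torres}) and (\ref{fox}) give $H^1(G(P);k_\psi)\neq0$. Every cocycle vanishes on $m_0^2$, so it descends to $G(P)/\langle\!\langle m_0^2\rangle\!\rangle$. The module $k_\psi$ has no $G(\wP)$-invariants, so restriction to $G(\wP)$ is injective on $H^1$. By (\ref{fox}), $\Delta_{\wP}(t,t)\equiv0\pmod2$. Putting $t=1$ shows that $\ell$ is even.

If also $\delta=0$, then $\Delta_{\wP}(x,y)$ is divisible by $(x+y)(xy+1)$ modulo $2$. Hence $(x+1)^2$ divides $\Delta_{\wP}(x,1)$ modulo $2$. Since $\Delta_{\wP_1}(1)=\pm1$, the formula (\ref{torres}) then shows that $4$ divides $\ell$.
\end{proof}

For $t\in\F\backslash\{0,1\}$, let $\chi_t$ be the character of $G(\wP)$ with $\chi_t(\widetilde m_1)=t$ and $\chi_t(\widetilde m_2)=t^{-1}$. The induced representation $\sigma_t:G(P)\rightarrow\SL(2,\F)$ is given by
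$$\sigma_t(m_0)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_t(g)=\begin{pmatrix}\chi_t(g)&0\\0&\chi_t(g)^{-1}\end{pmatrix}\quad\text{for }g\in G(\wP).$$
It is irreducible, and $\tr\sigma_t(m_0)=0=2$ in $\F$. By (\ref{longitude}),
\begin{equation}\label{eigen}
\chi_t(m_1)=t,\qquad\chi_t(l_1)=t^{-2\ell}.
\end{equation}

\begin{lem}\label{rigid}
Suppose $\delta(t)\neq0$. Then $\sigma_t$ has a Zariski neighborhood in which every representation $\sigma:G(P)\rightarrow\SL(2,\F)$ with $\tr\sigma(m_0)=2$ is conjugate to some $\sigma_{t'}$.
\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem, $\sigma(m_0)^2=1$. So $\sigma$ restricts to a representation of $G(\wP)$. As a $G(\wP)$-module through $\sigma_t$, we have
$$\mathfrak{sl}_2(\F)=\F\oplus\F_{\chi_t^2}\oplus\F_{\chi_t^{-2}}.$$
Since $\delta(t^2)=\delta(t)^2\neq0$ and $\delta$ is symmetric, (\ref{fox}) shows that the last two summands have trivial $H^1$. Hence the Zariski tangent space $Z^1(G(\wP);\mathfrak{sl}_2(\F))$ has dimension $2+1+1=4$.

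On the other hand, the diagonalizable representations of $G(\wP)$ form an irreducible set of dimension $4$ through this point. Its closure is therefore the only component through the point, and it consists of abelian representations.

For $\sigma$ near $\sigma_t$, the group $\sigma(G(\wP))$ is thus abelian, $\sigma(m_1)$ has distinct eigenvalues, and $\sigma$ is irreducible. So $\sigma(G(\wP))$ is diagonal in a suitable basis, and $\sigma(m_0)$ exchanges the two coordinate lines. After rescaling the basis, $\sigma=\sigma_{t'}$.
\end{proof}

\subsection{Gluing to the companion}

Consider a scheme of representations of a group with two commuting elements $a,b$, near a point where $a$ has distinct eigenvalues. We adjoin a variable $L$ with $L^2-(\tr a)L+1=0$, invert $L-L^{-1}$, and put
$$M=\frac{\tr(ab)-L^{-1}\tr b}{L-L^{-1}}.$$
Then $M$ is the eigenvalue of $b$ on the $L$-eigenline of $a$. We call this operation {\it adjoining the eigenvalues}. It does not change the expected dimension. In accordance with (\ref{gluing}), we apply it to $(a,b)=(m_1,l_1)$ in $G(P)$ and to $(a,b)=(\lambda,\mu)$ in $G(J)$.

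\begin{pro}\label{key}
Let $X$ be a scheme of finite type over $\OO$ with two invertible functions $M,L$. Let $y\in X(\F)$ satisfy $(M,L)(y)=(t^{-2\ell},t)$, where $t\neq1$ and $\delta(t)\neq0$. Suppose that, for some $d\geq0$,
\begin{enumerate}
\item $X$ has expected dimension $d+1$ at $y$,
\item the locus $\{ML^{2\ell}=1\}\subset X_{\F}$ has dimension at most $d$ at $y$.
\end{enumerate}
Then there are a point $\widehat y\in X(\Ob)$ reducing to $y$ and an irreducible representation $\sigma:G(P)\rightarrow\SL(2,\C)$ such that $\tr\sigma(m_0)=2$ and
\begin{equation}\label{boundary}
\sigma(l_1)=\begin{pmatrix}M(\widehat y)&0\\0&M(\widehat y)^{-1}\end{pmatrix},\qquad
\sigma(m_1)=\begin{pmatrix}L(\widehat y)&0\\0&L(\widehat y)^{-1}\end{pmatrix}.
\end{equation}
\end{pro}

\begin{proof}
Let $R$ be the scheme of representations of $G(P)$ with $\tr m_0=2$, with the eigenvalues adjoined. By Lemma \ref{dimension}, it has expected dimension $5-1=4$ at the point $\sigma_t$, $L=t$. Let $Z\subset R\times X$ be defined by equating the two functions $M$ and the two functions $L$. By (\ref{eigen}), $Z$ contains $(\sigma_t,y)$. Its expected dimension there is $4+(d+1)-2=d+3$.

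Let $(\sigma,y')$ be a nearby point of $Z_{\F}$. By Lemma \ref{rigid} and (\ref{eigen}), the point $y'$ satisfies $ML^{2\ell}=1$, and $\sigma$ is conjugate to $\sigma_{L(y')}$. A conjugacy class of representations has dimension at most $3$, so $Z_{\F}$ has dimension at most $d+3$ at $(\sigma_t,y)$.

Lemma \ref{lift} now gives a point $(\sigma,\widehat y)\in Z(\Ob)$. The representation $\sigma$ is irreducible over $\C$ because its reduction is irreducible. Also $L(\widehat y)\neq\pm1$ because $t\neq1$. So a conjugation gives (\ref{boundary}).
\end{proof}

Suppose $(M(\widehat y),L(\widehat y))$ is the pair of eigenvalues of $(\mu,\lambda)$ on a common eigenvector, in some representation of $G(J)$ in $\SL(2,\C)$. Since $L(\widehat y)\neq\pm1$, a conjugate of that representation agrees with $\sigma$ on the torus. The two representations then define a parabolic representation of $G(P(J))$. We will use this for two choices of $X$.

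\begin{thm}\label{nonhaken}
Suppose $\ell\neq0$, $\delta\neq0$, and every root of $\delta$ satisfies $t^\ell=1$. If the $1/(2\ell)$-surgery on the non-trivial knot $J$ contains no essential surface, then $P(J)$ is colorable.
\end{thm}

\begin{proof}
The group $\Gamma=G(J)/\langle\!\langle\mu\lambda^{2\ell}\rangle\!\rangle$ of the surgery is perfect. An action of $\Gamma$ on a tree, without inversions and without a fixed vertex, would give an essential surface \cite{CS}. So $\Gamma$ has Serre's property (FA). By \cite[I.6.2]{Se}, the eigenvalues in any two-dimensional representation of $\Gamma$, over any field, are integral over $\Z$.

Apply this to the generic points of ${\rm Hom}(\Gamma,\SL_2)_{\F}$. We see that the traces are constant on each component. Therefore $\Gamma$ has only finitely many conjugacy classes of irreducible representations in $\SL(2,\F)$.

We show that there is at least one. By \cite{KM}, $\Gamma$ has a non-trivial representation in ${\rm SU}(2)$, which is irreducible since $\Gamma$ is perfect. Its traces are algebraic, so it is conjugate to a representation over a number field. Complete this field at a prime above $2$. By (FA), the group fixes a vertex of the Bruhat--Tits tree, so we may assume that all entries are integral. If the reduction were reducible over $\F$, its image would be perfect and solvable, hence trivial. The original image would then be a non-trivial perfect subgroup of a pro-$2$ group, which is impossible.

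Let $\rho:G(J)\rightarrow\SL(2,\F)$ be the resulting irreducible representation. As $\mu$ normally generates $G(J)$, we have $\rho(\mu)=\rho(\lambda)^{-2\ell}\neq1$. In particular $\rho(\mu)$ is not a scalar, and $\rho(\lambda)^2\neq1$. So $\rho(\lambda)$ has distinct eigenvalues $t^{\pm1}$. Then $t^{2\ell}\neq1$, and hence $\delta(t)\neq0$.

Let $X$ be ${\rm Hom}(G(J),\SL_2)$ with the eigenvalues adjoined, and let $y=(\rho,t)$. By Lemma \ref{dimension}, $X$ has expected dimension $4$ at $y$. The nearby points of $X_{\F}$ with $ML^{2\ell}=1$ are irreducible representations of $\Gamma$, with a choice of eigenvalue. So they form a set of dimension $3$. Proposition \ref{key} applies with $d=3$. The point $\widehat y$ is itself a representation of $G(J)$, and we glue it to $\sigma$.
\end{proof}

Our second choice of $X$ is the curve of the $A$-polynomial \cite{CCGLS}. Consider the pairs $(M,L)\in(\C^*)^2$ of eigenvalues of $(\mu,\lambda)$ on a common eigenvector, for all representations of $G(J)$ in $\SL(2,\C)$. They form a constructible set. The one-dimensional part of its closure is defined by a primitive polynomial $A\in\Z[M,L]$. Only finitely many points of the curve $\{A=0\}$ are not such pairs, and we call them {\it holes}. We write $\overline A$ for $A$ modulo $2$, and put
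$$a_\ell(t)=\overline A(t^{-2\ell},t)\in\F_2[t^{\pm1}].$$

\begin{pro}\label{criterion}
Suppose $a_\ell\neq0$, and let $t\in\F\backslash\{0,1\}$ be a root of $a_\ell$. If $\delta(t)\neq0$ and $(t^{-2\ell},t)$ is not the reduction of a hole, then $P(J)$ is colorable.
\end{pro}

\begin{proof}
Apply Proposition \ref{key} with $d=0$ to the subscheme $X=\{A=0\}$ of the two-dimensional torus over $\OO$. The resulting point $\widehat y$ is not a hole, so we can glue.
\end{proof}

\begin{thm}\label{generic}
Let $J$ be any non-trivial knot and let $n\geq0$. There is a set $\mathcal{E}\subset\Z$ with $O(\log N)$ elements in $[-N,N]$ such that $P(J)$ is colorable whenever $\ell\notin\mathcal{E}$, $\delta\neq0$ and $\delta$ has at most $n$ distinct roots.
\end{thm}

\begin{proof}
For large $|\ell|$, distinct monomials of $\overline A$ give distinct powers of $t$, so $a_\ell\neq0$. Let $h$ be the number of holes, and put $B=n+h+1$. By Proposition \ref{criterion}, it suffices to show that $a_\ell$ has more than $B$ distinct roots for all but $O(\log N)$ values of $\ell\in[-N,N]$.

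The polynomial $A$ depends non-trivially on $M$ \cite{Bo}, and its coefficients at the vertices of its Newton polygon are $\pm1$ \cite{CL}. So $\overline A$ has the same Newton polygon. Consequently the curve $\{\overline A=0\}\subset(\F^*)^2$ has an irreducible component $D$ on which $L$ is not constant. Distinct points of $D$ with $ML^{2\ell}=1$ give distinct roots $t=L$ of $a_\ell$. We count these points in two cases.

First assume that $M$ and $L$ are multiplicatively dependent on $D$ modulo constants. Then $D=\{M^aL^b=\zeta\}$ with $a,b$ coprime and $a\neq0$. The equation becomes $t^{b-2a\ell}=\zeta$. When $b-2a\ell\neq0$, the number of solutions is the odd part of $|b-2a\ell|$. This is at most $B$ for only $O(\log N)$ values of $\ell\in[-N,N]$.

Now assume that they are independent. Let $\widehat D$ be the smooth projective model of $D$, with genus $\gamma$, and let $S\subset\widehat D$ be the set of zeros and poles of $M$ and $L$. The units on $\widehat D\backslash S$ modulo constants form a free abelian group of finite rank. Let $\iota$ be the index of the rank two subgroup $\langle M,L\rangle$ in its saturation. Write
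$$ML^{2\ell}=g^{2^j},$$
where the function $g$ is not a square. Since $ML^{2\ell}$ is primitive in $\langle M,L\rangle$, the number $2^j$ divides $\iota$. Hence
$$\deg g\geq\frac{2|\ell|\deg L-\deg M}{\iota}.$$
The map $g:\widehat D\rightarrow\mathbb{P}^1$ is separable. By the Riemann--Hurwitz inequality, $g^{-1}\{0,1,\infty\}$ has at least $\deg g+2-2\gamma$ points. Therefore $ML^{2\ell}=1$ at no fewer than $\deg g+2-2\gamma-|S|$ points of $\widehat D\backslash S$. The map $\widehat D\backslash S\rightarrow D$ is injective outside a fixed finite set. So the number of distinct roots of $a_\ell$ tends to infinity with $|\ell|$.
\end{proof}

\section{Examples}\label{sec4}

\subsection{Doubles}

For $k\geq1$, let $P$ be the two-bridge link $\mathfrak{b}(8k,4k-1)$ or its mirror image. Its components are unknotted and have linking number zero. The satellite $P(J)$ is the untwisted double of $J$ with $k$ full twists in the clasp. The case $k=1$ is the Whitehead double. These knots have trivial Alexander polynomial.

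A bridge sphere of $P$ lifts to a sphere which presents $\wP$ as a two-bridge link. The double branched cover of $\wP$ is the double cover of the lens space $L(8k,4k-1)$, which is $L(4k,1)$ up to orientation. So $\wP$ is the torus link $T(2,\pm4k)$ as an unoriented link, and $|\ell|=2k$.

We claim that the lifted orientations of the components are antiparallel. The covering involution of $E(\wP)$ may be taken to preserve the Seifert fibration \cite{MS}. If the orientations were parallel, a regular fiber would have class $\pm2k(\widetilde m_1+\widetilde m_2)$. The involution would then preserve the orientation of the fibers, and its fixed circle would be a fiber. But every fiber would have non-zero image in $H_1(E(P_1))$, while the fixed circle projects to $P_0$, which is null-homologous there. This proves the claim.

It follows that
$$\Delta_{\wP}(x,y)\doteq\frac{(xy^{-1})^{2k}-1}{xy^{-1}-1},\qquad
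\delta(t)\doteq\frac{t^{4k}+1}{t^2+1}.$$
Every root of $\delta$ satisfies $t^{2k}=1$. The slope $1/(2\ell)$ is $\pm1/(4k)$, with the sign determined by the sign of the clasp.

\begin{cor}\label{doubles}
Let $J$ be a non-trivial knot whose surgeries of slopes $\pm1/(4k)$ contain no essential surface. Then both untwisted doubles of $J$ with $k$ full twists in the clasp are colorable. This holds for all $k\geq1$ when $J$ is a two-bridge knot.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{nonhaken}. The exterior of a two-bridge knot has no closed essential surface, and all its boundary slopes are integers \cite{HT}. So its non-integral surgeries contain no essential surface.
\end{proof}

\subsection{Satellites of the figure-eight knot $4_1$}

The knot $4_1$ has no holes, since a hole would give a closed essential surface in its exterior \cite{CCGLS}. Apart from $L-1$, its $A$-polynomial has one factor, which up to a unit is
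$$L+L^{-1}-(M^4-M^2-2-M^{-2}+M^{-4}).$$
Let $P$ be any unknotted pattern of winding number zero with $\ell\neq0$. Substituting $(M,L)=(t^{-2\ell},t)$ and reducing modulo $2$, we obtain
$$t+t^{-1}+t^{4\ell}+t^{-4\ell}+t^{8\ell}+t^{-8\ell}.$$
The derivative of this Laurent polynomial is $1+t^{-2}$, so all its roots other than $1$ are simple. The root $1$ has multiplicity two. Hence there are exactly $16|\ell|-2$ other roots.

By Proposition \ref{criterion}, $P(4_1)$ is colorable unless $\delta$ vanishes at all of them. For example, if $\ell=\pm2$, then $\delta\neq0$ by Lemma \ref{nonzero}. In that case $P(4_1)$ is colorable whenever the span of $\delta$ is less than $30$.

\end{document}
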